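# Optimal Gradient Scaling and a Sharp Barren-Plateau Threshold for Reduced-Domain Parameter Initialization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drawing the initial angles of a parameterized quantum circuit from a small interval is a common way to avoid barren plateaus. Existing guarantees do not determine how large the gradient can be, or how wide the interval may be. We answer both questions for the hardware-efficient ansatz on any finite-dimensional lattice. Consider $N$ qubits, depth $L$, angles uniform in $[-a\pi,a\pi]$ with $a\le 1/2$, and a local Hamiltonian with arbitrary real coefficients $h$ and boundedly many terms per qubit. We prove that, up to constant factors, the mean squared gradient norm is $L\|h\|^2e^{-\Theta(La^2)}$ whenever $1\le La^2\le N$. The best choice of $a$ therefore gives linear growth in the depth, whereas the original guarantee decays as $L^{-S}$ for $S$-local terms. At polynomial depth, the gradient vanishes superpolynomially once $a\gg\sqrt{\log N/L}$, and this threshold is sharp up to a constant factor.

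## I. Introduction

Variational quantum algorithms (VQAs) minimize a cost function by tuning the angles of a parameterized quantum circuit (PQC) [1]. Their scalability is limited by barren plateaus (BPs): in deep, randomly initialized circuits, the gradient is exponentially small in the number of qubits $N$ [2].

One remedy keeps the circuit and changes the initial distribution of the angles [3]. Zhang *et al.* [4] proved that narrow Gaussians give an inverse-polynomial gradient for a local Pauli observable. Wang, Qi, Ferrie and Dong [5] introduced reduced-domain initialization, in which the angles of a depth-$L$ hardware-efficient ansatz (HEA) are uniform in $[-a\pi,a\pi]$. For a sum of $|\mathcal N|$ Pauli strings with weight at most $S$ and unit coefficients, they showed that a suitable $a\in\Theta(1/\sqrt L)$ gives

$$\mathbb E\|\nabla C\|_2^2\ \ge\ 2|\mathcal N|\Big(\frac{S+1}{eS}\Big)^{S+1}\frac{L-1}{(2L+1)^{S+1}},\tag{1}$$

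which is of order $|\mathcal N|L^{-S}$.

Later work removed the decay in $L$ by changing the setting. Shi and Shang [6] obtained a depth-independent bound, for signed terms of any weight, by adapting the last block to one chosen term. Park, Kang and Huh [7] obtained constant partial derivatives for angles of size $O(1/(NL))$, provided those derivatives are already nonzero at the origin. Meyer *et al.* [8] created such a derivative by adding Clifford gates. Mhiri *et al.* [9] unified many of these guarantees through the curvature at the center of the domain, and Kulshrestha *et al.* [10] gave first-moment criteria for general distributions.

Much less is known in the opposite direction. Tight bounds are available for angles that cover a full period [11] and for Haar-random gates [12]. Ref. [9] gives numerical evidence that BPs persist on domains of constant width, and proves this for circuits with $\Theta(N)$ parameters on a range of constant widths. To our knowledge, no such result was available for deep HEAs or for shrinking domains.

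In this work, we prove matching bounds for the initialization of Ref. [5]. On any graph of bounded degree, we raise the order $L^{-S}$ in Eq. (1) to $L$, and we allow arbitrary real coefficients. No adaptation to the Hamiltonian is needed, and the gradient at the origin may vanish. We then show that, on lattices, this order is optimal and the gradient decays exponentially in $La^2$. This locates the BP threshold at $a\asymp\sqrt{\log N/L}$.

Section II fixes the setup. Section III states the results, Section IV applies them to the Heisenberg model, and Section V concludes. The proofs are in the appendices.

## II. Setup of VQAs

**Cost.** The cost is $C(\boldsymbol\theta)=\langle0|U^\dagger(\boldsymbol\theta)HU(\boldsymbol\theta)|0\rangle$, where

$$H=\sum_{P\in\mathcal N}h_PP,\qquad h_P\in\mathbb R\setminus\{0\}.$$

Each Pauli string $P$ has weight $1\le|P|\le S$, and its support need not be geometrically local. Let $\|h\|^2=\sum_Ph_P^2$, and let $\kappa$ be the largest number of terms acting on one qubit. Let $x(P)$ count the letters $X$ and $Y$ in $P$, and let $z(P)$ count the letters $Z$. A string is *diagonal* if $x(P)=0$.

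We write $Q\succ P$ if $Q$ arises from $P$ by changing one or more letters $I$ to $Z$. A term $P$ is *maximal* if no term $Q$ satisfies $Q\succ P$. The set $\mathcal N_*$ of maximal terms contains every term of weight $S$. Each term equals or lies below a maximal one, so $|\mathcal N_*|\ge2^{-S}|\mathcal N|$.

**Ansatz.** As in Ref. [5], $U=U_L\cdots U_1$ with blocks

$$U_l=\prod_{j}e^{-i\theta_{2l,j}Y_j/2}\,\prod_{j}e^{-i\theta_{2l-1,j}X_j/2}\;\mathrm{CZ}_l .$$

Unless stated otherwise, every layer $\mathrm{CZ}_l$ applies a controlled-$Z$ gate to each edge of one fixed graph of maximum degree $\Delta$. We call this graph a *lattice* if it is connected and each ball of radius $r$ has at most $\nu(1+r)^d$ sites, for constants $\nu,d\ge1$. Chains, square and cubic grids, and heavy-hexagon graphs are examples.

**Parameter initialization.** The $2NL$ angles are independent and uniform in $[-a\pi,a\pi]$, with $0<a\le1$. We put

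$$\alpha=\mathbb E\cos^2\theta,\qquad\beta=\mathbb E\sin^2\theta,\qquad\gamma=\mathbb E\cos\theta,\qquad t=La^2,\qquad\tau=\min\{t,N\}.$$

**Figure of merit.** Following Ref. [5], we study $\mathcal G=\mathbb E\|\nabla C\|_2^2$.

The letters $c$ and $K$ denote positive constants that may change from line to line. They depend only on $S$ and $\Delta$, and for lattices also on $\nu$ and $d$.

## III. Trainability Enhancement

### A. Lower bounds of gradient

**Theorem 1.** *Let $L\ge3$, $a\le1/2$ and $m=\lceil L/2\rceil$. Then*

$$\mathcal G\ \ge\ \frac{\gamma^{2S(\Delta+2)L}}{4a^2}\sum_{P\in\mathcal N_*}h_P^2\,(m\beta)^{x(P)}\Big[\tbinom m2\beta^2\Big]^{z(P)}.\tag{2}$$

*Moreover,*

$$\mathcal G\ \ge\ c\,\kappa^{1-S}\,L\,\|h\|^2\,\min\{t,1\}^{2S-1}e^{-Kt}.\tag{3}$$

For unit coefficients and $t=1/2$, Eq. (2) gives $\mathcal G\ge cL|\mathcal N|$, whatever the value of $\kappa$. This exceeds Eq. (1) by a factor of order $L^{S+1}$. Eq. (3) covers all real coefficients, including those chosen to make different terms cancel.

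The mechanism is simple. When $t$ is of order one, the many small rotations on a qubit add up to a rotation of order one, so the cost fluctuates at order $\|h\|$. Each angle varies only by about $a$, so the squared gradient must be of order $\|h\|^2/a^2$. The proof of Eq. (1) keeps one Pauli path per term and derivative, whereas we collect of order $L^{x(P)+2z(P)}$ orthogonal contributions.

The same method treats unrestricted entangling layers and unrestricted weights.

**Proposition 2.**

*(i) Let the layers $\mathrm{CZ}_l$ be arbitrary, possibly different in each block, and let $a^2=1/(4L)$. Then*

$$\mathcal G\ \ge\ L\,(24e^2L)^{-S}\sum_{P\in\mathcal N_*}h_P^2 .$$

*(ii) Take a fixed graph, $L\ge5$, and a Hamiltonian whose terms have arbitrary weights. Choose a term $P$ of weight $w$, and let $a^2=1/[8L(w+\Delta)]$. Add $\pi/2$ to $\theta_{2L,j}$ where $P_j=X$, and to $\theta_{2L-1,j}$ where $P_j=Y$. Also add an independent uniform element of $\{0,\pi\}$ to each angle of the last block. Then*

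$$\mathcal G\ \ge\ \frac{w}{w+\Delta}\,\frac{L\,h_P^2}{3200}.$$

Part (i) gains a factor $L$ over Eq. (1) in the full generality of Ref. [5]. The shifts in part (ii) are adapted from Shi and Shang [6]. On graphs of bounded degree, they give a bound linear in $L$ in place of a constant one, even for global observables.

### B. Addressing BPs

The next theorem shows when reducing the domain stops helping.

**Theorem 3.** *Let $0<a\le1$.*

*(i) On a lattice,*

$$\mathcal G\ \le\ K\kappa\,L\,\|h\|^2\,e^{-c\tau}.\tag{4}$$

*(ii) On any connected graph of maximum degree $\Delta$,*

$$\mathcal G\ \le\ K\kappa N^2L\,\|h\|^2\exp\Big[-\frac{c\,\tau}{\ln(eN/\tau)}\Big].\tag{5}$$

These bounds also control the variance of every partial derivative. By Lemma 6 below, they control $\operatorname{Var}C$ as well. The proof uses only the symmetry of the angle distribution and the value of $\beta$. It therefore also applies to the Gaussian initialization of Ref. [4], with $t$ replaced by $\beta L$.

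**Corollary 4.** *Let $L\ge3$.*

*(i) On a lattice with $\kappa$ bounded, $\sup_a\mathcal G\in\Theta(L\|h\|^2)$. For $a\le1/2$ and $1\le La^2\le N$,*

$$c\,L\|h\|^2e^{-KLa^2}\ \le\ \mathcal G\ \le\ K\,L\|h\|^2e^{-cLa^2}.$$

*(ii) On a lattice, let $\|h\|=1$, $L\le\mathrm{poly}(N)$ and $1/\mathrm{poly}(N)\le a\le1/2$. Then*

$$\mathcal G\ge1/\mathrm{poly}(N)\quad\Longleftrightarrow\quad a\in O\big(\sqrt{\ln N/L}\big).$$

*(iii) On any connected graph of bounded degree, let $\|h\|=1$ and $L\le\mathrm{poly}(N)$. If $La^2\in\Omega(N)$, then $\mathcal G\le e^{-\Omega(N)}$.*

*Proof.* Combine Eqs. (3)–(5). For the supremum in (i), take $t=1/2$. In (ii) and (iii), use $\kappa\le(4N)^S$. ∎

For unit coefficients, the sufficiency in (ii) also follows from the general-$a$ bound of Ref. [5]. The necessity is new. Part (iii) shows that every fixed $a>0$ gives a BP at linear depth. For this ansatz and domains centered at zero, it confirms the behavior suggested by the numerics of Ref. [9].

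The idea of the proof is as follows. Second moments are described by a random walk on Pauli strings, and the cost only sees walks that end in a diagonal string. A spectral gap, uniform in $N$, makes each individual string exponentially unlikely. A counting argument then shows that the weight is of order at least $\tau$ with high probability. Such a string is diagonal only with probability $e^{-c\tau}$.

## IV. An Example: The Heisenberg Model

Consider $H=\sum_{j=1}^{N-1}(X_jX_{j+1}+Y_jY_{j+1}+Z_jZ_{j+1})$ with entangling gates on an open chain. This is the main example of Ref. [5]. Its gradient at the origin is zero, so the guarantee of Ref. [7] does not apply to the input $|0\rangle$.

Here $S=\Delta=2$ and all terms are maximal. Take $L\ge3$ and $a^2=1/(32L)$. Then $\gamma^{16L}\ge e^{-1}$ by Lemma 5, and $\sin^2\theta\ge\theta^2-\theta^4/3$ gives $\beta\ge3a^2$. Keeping only the $XX$ and $YY$ terms in Eq. (2), we obtain

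$$\mathcal G\ \ge\ (N-1)L/80 .$$

The right side of Eq. (1) is below $(N-1)/(7L^2)$. For $N=12$ and $L=42$, the two formulas give about $5.8$ and $7.4\times10^{-4}$, each at its own value of $a$.

Conversely, take $L=N^2$ and $a=N^{-1/2}$. Eq. (4) gives $\mathcal G\le e^{-\Omega(N)}$, although the domain shrinks to a point.

## V. Conclusion and Discussion

For the HEA on a lattice, the trainability of reduced-domain initialization is governed by the single quantity $La^2$. When it is of order one, the mean squared gradient norm reaches its optimal order, linear in the depth. Inverse-polynomial gradients survive up to $La^2\asymp\log N$ and no further.

Several limitations remain. The constants in Theorem 3 are not optimized, so the threshold is an asymptotic statement. On general bounded-degree graphs, such as expanders, we locate it only between $La^2\asymp\log N$ and $La^2\asymp\log^2N$. Our upper bounds do not cover the fully connected topology. Finally, all results concern noiseless circuits at initialization and do not imply convergence of the optimization.

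## Appendix A: Technical Lemmas

**Lemma 5.** *For $a\le1$, we have $a^2/2\le\beta\le\min\{4a^2,2/3\}$. For $a\le1/2$, we have $\beta\ge a^2$, $\gamma\ge e^{-2a^2}$ and $\alpha-\gamma^2\ge a^4/3$.*

*Proof.* We have $\beta\le\mathbb E\theta^2=\pi^2a^2/3$ and $\beta=\frac12-\frac{\sin2\pi a}{4\pi a}$. The latter is at most $1/2$ for $a\le1/2$, and lies in $[1/2,2/3]$ for $a\ge1/2$.

Now let $a\le1/2$. The bound $|\sin\theta|\ge2|\theta|/\pi$ gives $\beta\ge a^2$. It also gives $|\cos\theta-\cos\theta'|\ge2|\theta^2-\theta'^2|/\pi^2$. Hence $\operatorname{Var}\cos\theta\ge4\pi^{-4}\operatorname{Var}\theta^2=16a^4/45$. Finally, $-a^{-2}\ln\gamma=\sum_{n\ge1}\zeta(2n)a^{2n-2}/n$ increases with $a$, and it equals $4\ln(\pi/2)<2$ at $a=1/2$. ∎

**Lemma 6.** *For any orthonormal family of mean-zero functions $\chi(\boldsymbol\theta)$,*

$$4a^2\mathcal G\ \ge\ \operatorname{Var}C\ \ge\ \sum_\chi(\mathbb E[\chi C])^2 .$$

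*Proof.* The uniform measure on an interval of length $2\pi a$ has Poincaré constant $4a^2$, and this constant is preserved under products. The second step is Bessel's inequality. ∎

**Pauli paths.** Let $C_P$ be the cost of the single observable $P$. We propagate $P$ from the output to the input, and number the rotations $k=1,\dots,2NL$ in this order. A rotation with generator $G$ fixes a string that commutes with $G$. It sends an anticommuting string $Q$ to $\cos\theta\,Q+\sin\theta\,iGQ$. We call the second choice a *jump*. A CZ layer preserves the set of sites carrying $X$ or $Y$, and it fixes diagonal strings.

Thus $C_P$ is a signed sum over the paths that end in a diagonal string. Each path is a product of factors $1$, $\cos\theta_k$ and $\sin\theta_k$, and it is determined by $P$ and its set of jumps.

For a fixed graph, we remove the CZ layers as in Ref. [7], using $\mathrm{CZ}^2=I$ and $\mathrm{CZ}|0\rangle=|0\rangle$. The $m=\lceil L/2\rceil$ blocks with $L-l$ even keep the generators $X_j,Y_j$, and we call them *bare*. The other blocks are *dressed*. Their generators are $X_jZ_{\partial j}$ and $Y_jZ_{\partial j}$, where $Z_{\partial j}$ is the product of $Z$ over the neighbors of $j$. In both cases we say that the gate sits at site $j$. A *round* is a bare block followed by a dressed one, so it has four rotation layers and $4N$ generators.

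**The Pauli walk.** From here on, strings are taken up to phase. Let $T_GQ=GQ$ if $G$ and $Q$ anticommute, and $T_GQ=Q$ otherwise. The map $T_G$ is an involution that preserves products and commutation relations.

Let each gate be *active* independently with probability $\beta$. The walk starts at $P$ and applies $T_{G_k}$ at each active gate $k$. Such representations are standard [13,14]. Let $\mathcal D$ be the event that the walk ends in a diagonal string. Let $\mathcal A_k$ be the event that the string entering gate $k$ anticommutes with $G_k$. Put $w_k=\alpha/\beta$ if gate $k$ is active, and $w_k=\beta/\alpha$ otherwise.

**Lemma 7.** *We have $\mathbb E(\partial_kC_P)^2=\mathbb E[w_k1_{\mathcal A_k}1_{\mathcal D}]$. Also $\mathbb Ew_k=1$ and $\mathbb Ew_k^2\le4/\beta$.*

*Proof.* At the first gate where two paths differ, one has a sine and the other a cosine, and this remains true after differentiation. Since $\mathbb E\sin\theta\cos\theta=0$, distinct paths are orthogonal. The mean square of a path is its probability under the walk. Differentiation removes the paths outside $\mathcal A_k$, and exchanges $\alpha$ and $\beta$ at gate $k$ in the others. The moments of $w_k$ follow from $\alpha+\beta=1$ and $\alpha\ge1/3$. ∎

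A *trail* is a sequence of active gates in strictly increasing layers, with consecutive sites at distance at most 2. Its length is its number of gates. The next lemma holds for either order of the layers.

**Lemma 8.**

*(i) If the walk from $Q$ acquires a non-identity letter at $v\notin\operatorname{supp}Q$, then some trail starts within distance 1 of $\operatorname{supp}Q$ and ends within distance 1 of $v$. Its length is at least $\operatorname{dist}(v,\operatorname{supp}Q)/2$.*

*(ii) Let $K_0=e^4(1+\Delta^2)$. Within $\ell$ layers, a trail of length $r\ge K_0\beta\ell$ starts at a given site with probability at most $e^{-3r}$.*

*Proof.* The generators in one layer commute. A gate can therefore change the string only if it anticommutes with the string entering that layer. In that case it sits within distance 1 of that string's support. Tracing back from $v$ proves (i). For (ii), the expected number of such trails is at most $\binom\ell r(1+\Delta^2)^r\beta^r\le e^{-3r}$. ∎

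For the whole circuit, $\beta\ell\le8t$. Hence, for each term $P$ and all $r\ge K(1+t)$,

$$\Pr[\text{the walk ever reaches distance }r\text{ from }\operatorname{supp}P]\ \le\ Ke^{-r}.\tag{A1}$$

## Appendix B: Proof of Theorem 1

A *schedule* for a term $P$ is a set $J$ of gates in bare blocks. It consists of

- one $Y_j$ gate for each $j$ with $P_j=X$;
- one $X_j$ gate for each $j$ with $P_j=Y$;
- two $X_j$ gates for each $j$ with $P_j=Z$.

There are $m^{x(P)}\binom m2^{z(P)}$ schedules for $P$, and $J$ determines $P$. The functions $\chi_J=\prod_{k\in J}\beta^{-1/2}\sin\theta_k$ are orthonormal and have mean zero.

A path is orthogonal to $\chi_J$ unless its set of jumps is exactly $J$. In that case the overlap is $\pm\beta^{|J|/2}\gamma^n$, where $n$ is its number of cosines.

We next determine which starting strings have such a path ending in a diagonal string. All gates in $J$ act on single qubits, so we can check each site separately.

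- A single $Y_j$ jump ends in a diagonal letter only if it starts from $X$.
- A single $X_j$ jump does so only if it starts from $Y$.
- Two $X_j$ jumps do so only if they start from $Z$.
- A site without jumps must carry $I$ or $Z$.

So the possible starting strings are exactly $P$ and the strings $Q\succ P$.

Along the path from $P$, the support never changes. At most $2S$ gates of a bare block, and at most $2S(\Delta+1)$ gates of a dressed block, anticommute with the current string. Hence $n\le S(\Delta+2)L$. With $\eta=\gamma^{S(\Delta+2)L}$,

$$|\mathbb E[\chi_JC]|\ \ge\ \beta^{|J|/2}\Big(\eta|h_P|-\sum_{Q\succ P}|h_Q|\Big).\tag{B1}$$

The sum is empty for maximal $P$, so Lemma 6 gives Eq. (2).

For Eq. (3), call a term $P$ *dominant* if $\sum_{Q\succ P}|h_Q|\le\eta|h_P|/2$. We have $m\beta\ge t/2$ and $\binom m2\beta^2\ge t^2/16$. Lemma 6 and Eq. (B1) therefore give

$$\operatorname{Var}C\ \ge\ \frac{\eta^2}{4}\Big(\frac{\min\{t,1\}}4\Big)^{2S}\sum_{P\text{ dominant}}h_P^2 .\tag{B2}$$

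At most $\kappa$ terms lie above a given term. By Cauchy–Schwarz, a term that is not dominant satisfies $h_P^2\le4\kappa\eta^{-2}\sum_{Q\succ P}h_Q^2$. Each $Q$ lies above at most $2^S$ terms, all of smaller weight. Writing $y_w=\sum_{|P|\ge w}h_P^2$ and $B=1+2^{S+2}\kappa\eta^{-2}$, we obtain

$$y_w\ \le\ B\,y_{w+1}+\sum_{|P|=w,\ P\text{ dominant}}h_P^2 .$$

Since $y_{S+1}=0$, the dominant terms carry at least $B^{1-S}\|h\|^2$. Insert this in Eq. (B2), use $\eta\ge e^{-2S(\Delta+2)t}$, and divide by $4a^2=4t/L$. Eq. (3) follows because $\min\{t,1\}/t\ge e^{-t}$. ∎

## Appendix C: Proof of Proposition 2

**(i)** Put $\sigma^2=\alpha-\gamma^2$. For a maximal term $P$, form the product of the following factors:

- $\beta^{-1/2}\sin\theta_{2L,j}$ where $P_j=X$;
- $\beta^{-1/2}\sin\theta_{2L-1,j}$ where $P_j=Y$;
- $\sigma^{-1}(\cos\theta_{q_j,j}-\gamma)$ where $P_j=Z$, for any choice of $q_j\in\{1,\dots,2L\}$.

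These products are orthonormal and have mean zero.

A path with nonzero overlap jumps exactly at the chosen sines, and it carries a cosine at each chosen cosine. All its jumps lie in the last block, which the path crosses before any CZ layer. So the string must be diagonal after that block, and it is constant from then on. A cosine at a site without jumps forces the letter $Z$ there. The path therefore starts at $P$ or at some $Q\succ P$, and only $P$ is a term.

The overlap with $C$ has modulus at least $|h_P|\beta^{x(P)/2}\sigma^{z(P)}\gamma^{2SL}$. Lemma 6 gives

$$\mathcal G\ \ge\ \frac{\gamma^{4SL}}{4a^2}\sum_{P\in\mathcal N_*}h_P^2\,\beta^{x(P)}(2L\sigma^2)^{z(P)}.$$

At $a^2=1/(4L)$, Lemma 5 gives $\gamma^{4SL}\ge e^{-2S}$ and $\min\{\beta,2L\sigma^2\}\ge1/(24L)$. This proves (i).

**(ii)** A shift by $\pi$ inserts the generator of the gate. Commute these insertions to the output, using $R_Y(-\pi/2-\xi)\propto YR_Y(\pi/2-\xi)$ where needed. This leaves a uniformly random Pauli operator at the output, and it changes the signs of some uniform variables, which preserves their law. Averaging over the Pauli operator removes all cross terms between different strings. It thus suffices to treat $H=P$ with the $\pi/2$ shifts alone.

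Averaged over its angles, the last block maps $P$ to $\pm\gamma^{n}\prod_{j\in\operatorname{supp}P}Z_j$ with $n\le2w$. Use the functions $\chi_J$, where $J$ consists of two bare $X_j$ gates outside the last block, at a single site $j\in\operatorname{supp}P$. There are $w\binom{m-1}2\ge wL^2/36$ of them.

The corresponding path has at most one non-diagonal letter at any time. It therefore collects at most $2(w+\Delta)$ factors $\gamma$ per block. Lemma 6 gives

$$\mathbb E\|\nabla C_P\|_2^2\ \ge\ \frac{wL^2}{36}\cdot\frac{\beta^2\gamma^{4(w+\Delta)L}}{4a^2}\ \ge\ \frac{wL}{1152\,e\,(w+\Delta)} .\qquad∎$$

## Appendix D: Spreading of the Pauli Walk

In this appendix the graph is connected, and $N$ exceeds a constant depending on $\Delta$. Real functions on strings form the Euclidean space $(\mathbb R^4)^{\otimes N}$, on which each $T_G$ acts as a permutation. Put

$$\mathcal E(f)=\sum_G\|f-T_Gf\|^2,$$

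where $G$ runs over the $4N$ generators of a round. Divide the strings into three *classes*: the identity, odd weight, and even nonzero weight. Let $\Pi$ project onto the functions that are constant on each class.

**Lemma 9.** $\mathcal E(f)\ge c\|f-\Pi f\|^2$.

*Proof.* We first analyze small sets of sites. We then glue them together by the method of Ref. [15], which was applied to Haar-random circuits in Ref. [16].

*Step 1: local orbits.* Let $A$ be a connected set of at least three sites. Let $\Gamma_A$ be the group generated by the maps $T_Q$ for which $\operatorname{supp}Q$ is one site of $A$ or a three-vertex path in $A$. We claim that its orbits on the strings on $A$ are the three classes.

Two anticommuting strings carry different non-identity letters at an odd number of sites. So $T_Q$ preserves the parity of the weight when $|Q|$ is odd, and the classes are invariant.

Conversely, the single-site maps permute $X,Y,Z$ arbitrarily, so only the support matters. On a three-vertex path, $T_{XXX}$ maps $ZII$ to $YXX$ and $ZXI$ to $YIX$. The same holds after any permutation of the three sites. Every edge of $A$ lies in such a path. We can therefore exchange the occupations of adjacent sites, and lower any weight $w\ge3$ to $w-2$. This proves the claim.

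Let $\Pi_A$ be the average over $\Gamma_A$. It acts only on the tensor factors in $A$. There it projects onto the span of $e_0^{\otimes A},e_1^{\otimes A},e_2^{\otimes A}$, where, in the basis $I,X,Y,Z$,

$$e_0=(1,0,0,0),\qquad e_1=\tfrac12(1,1,1,1),\qquad e_2=\tfrac12(1,-1,-1,-1).$$

*Step 2: local comparison.* Let $\Gamma'_A$ be generated by the maps $T_G$ of the circuit generators sitting in $A$. The bare ones generate all permutations of $X,Y,Z$ at each site of $A$.

Take a path $i,j,k$ in $A$ and let $G=X_jZ_{\partial j}$. Let $G'$ differ from $G$ by a change of non-identity letter at exactly these three sites. Conjugation by letter permutations shows that $T_{G'}\in\Gamma_A'$. The strings $G$ and $G'$ anticommute, so $T_GT_{G'}T_G=T_{GG'}$. The support of $GG'$ is $\{i,j,k\}$. Hence $\Gamma_A\subseteq\Gamma'_A$.

The group $\Gamma'_A$ acts on at most $(\Delta+1)|A|$ qubits. Each of its elements is therefore a word of length at most some $\lambda=\lambda(|A|,\Delta)$ in the generators. The triangle inequality gives

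$$\|f-\Pi_Af\|^2\ \le\ \lambda^2\sum_{G\text{ sitting in }A}\|f-T_Gf\|^2 .\tag{D1}$$

*Step 3: gluing.* Fix an integer $s\ge3$. From a rooted spanning tree, repeatedly remove a minimal rooted subtree with at least $s$ sites. Merge any remainder into the last subtree removed. This partitions the graph into connected *cells* with between $s$ and $(\Delta+1)s$ sites. Each cell is adjacent to at most $q=\Delta(\Delta+1)s$ others.

For each pair $e=\{A_1,A_2\}$ of adjacent cells, put $F_e=1-\Pi_{A_1\cup A_2}$, and let $F=\sum_eF_e$. The argument of Step 1, applied to all these unions together, shows that $\ker F$ is the range of $\Pi$.

Distinct vectors $e_u^{\otimes A}$ have inner products $\pm2^{-|A|}$. So $\Pi_A$ is within $2^{1-|A|}$, in operator norm, of $E_A=\sum_{u}(|e_u\rangle\langle e_u|)^{\otimes A}$. The product $E_{A_1\cup A_2}E_{A_2\cup A_3}$ equals $E_{A_1\cup A_2\cup A_3}$ plus six terms of norm $2^{-|A_2|}$. Therefore

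$$\|\Pi_{A_1\cup A_2}\Pi_{A_2\cup A_3}-\Pi_{A_1\cup A_2\cup A_3}\|\ \le\ \epsilon,\qquad\epsilon\in O(2^{-s}).$$

Let $e$ and $e'$ share a cell. By Jordan's lemma, the space splits into invariant blocks on which $F_e$ and $F_{e'}$ either commute or are rank-one projectors in dimension two. On a block of the second kind, the overlap of their unit vectors is at most $\epsilon$, so $F_e+F_{e'}\ge1-\epsilon$ there. It follows that

$$F_eF_{e'}+F_{e'}F_e\ge-\epsilon(F_e+F_{e'}).$$

If $e$ and $e'$ share no cell, the projectors commute and their product is nonnegative. Summing over all pairs gives $F^2\ge(1-2q\epsilon)F$.

Choose $s=s(\Delta)$ so that $2q\epsilon\le1/2$. Then $F\ge(1-\Pi)/2$. Finally, Eq. (D1) gives $\langle f,Ff\rangle\le K\mathcal E(f)$. ∎

**Lemma 10.** *Start the walk at any non-identity string and run $n$ rounds, with the gates of each round in any fixed order. Then every string has probability at most $e^{-c\beta n}+2^{1-N}$.*

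*Proof.* We adapt the argument of Ref. [17] from projectors to weak steps. Write $T_k=T_{G_k}$. Within a round, the distribution evolves by $f_k=(\alpha+\beta T_k)f_{k-1}$. With $\delta_k=\|(1-T_k)f_{k-1}\|$,

$$\|f_{k-1}\|^2-\|f_k\|^2=\alpha\beta\,\delta_k^2 .$$

Follow the quantity $\|(1-T_k)f_j\|$ for $j\ge k$. A step that commutes with $T_k$ cannot increase it, and any other step $j$ increases it by at most $2\delta_j$. Gates at distance greater than 2 commute. Hence $\|(1-T_k)f_{4N}\|$ is at most twice the sum of $\delta_j$ over the gates within distance 2 of gate $k$. Squaring and summing over $k$,

$$\mathcal E(f_{4N})\ \le\ K\sum_k\delta_k^2\ \le\ \frac K\beta\big(\|f_0\|^2-\|f_{4N}\|^2\big).$$

The walk never visits the identity, and the other two classes each contain at least $4^{N-1}$ strings. So $\|\Pi f_{4N}\|^2\le4^{1-N}$. By Lemma 9, the quantity $\|f\|^2-4^{1-N}$ after a round is at most $(1+c\beta)^{-1}$ times its value before the round. The claim follows from $\max_Qf(Q)\le\|f\|$. ∎

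## Appendix E: Proof of Theorem 3

### 1. Reduction to the probability of a diagonal string

Put $\varepsilon_{kP}^2=\mathbb E(\partial_kC_P)^2$, and let $p_{kP}=\Pr[\mathcal A_k]$ for the walk from $P$. The variable $w_k$ is independent of $\mathcal A_k$, so Lemma 7 gives $\varepsilon_{kP}^2\le p_{kP}$. Choose $\rho\ge1$ such that

$$\sum_kp_{kP}^{1/4}\le\rho L\quad\text{for all }P,\qquad\sum_Pp_{kP}^{1/4}\le\rho\kappa\quad\text{for all }k .$$

The value $\rho=2N$ always works. On a lattice, Eq. (A1) also allows $\rho=K(1+t)^d$, so we may take $\rho=K(1+\tau)^d$. The triangle and Cauchy–Schwarz inequalities give

$$\mathcal G\ \le\ \sum_k\Big(\sum_P|h_P|\varepsilon_{kP}\Big)^2\ \le\ \rho\kappa\sum_Ph_P^2\sum_k\varepsilon_{kP}.\tag{E1}$$

In particular, $\mathcal G\le\rho^2\kappa L\|h\|^2$. This proves the theorem when $\tau$ is below any fixed constant. From now on we assume that $\tau$ is large.

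Let $Y=\sum_kw_k1_{\mathcal A_k}$. The variables $(w_k-1)1_{\mathcal A_k}$ are martingale differences, and $1/\beta\le2L$. Hence

$$(\mathbb EY^2)^{1/2}\ \le\ \sum_kp_{kP}^{1/2}+\Big(\frac4\beta\sum_kp_{kP}\Big)^{1/2}\ \le\ 4\rho L .$$

By Lemma 7, $\sum_k\varepsilon_{kP}^2=\mathbb E[Y1_{\mathcal D}]\le4\rho L\Pr[\mathcal D]^{1/2}$. Hölder's inequality gives

$$\sum_k\varepsilon_{kP}\le\Big(\sum_k\varepsilon_{kP}^2\Big)^{1/3}\Big(\sum_k\varepsilon_{kP}^{1/2}\Big)^{2/3}.$$

Eq. (E1) then yields

$$\mathcal G\ \le\ 2\rho^2\kappa L\|h\|^2\max_P\Pr[\mathcal D]^{1/6}.\tag{E2}$$

### 2. Heavy strings rarely end diagonal

Split the walk into two stages. The second stage consists of the final $L_2\in\{\lceil1/\beta\rceil,\lceil1/\beta\rceil+1\}$ blocks of the walk, with $L-L_2$ even. The first stage then consists of $n_1$ rounds. We have $\beta L_2\le3$ and $\beta n_1\ge t/8$.

Let $p(Q)$ be the distribution of the string after the first stage. By Lemma 10,

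$$\max_Qp(Q)\le3e^{-c\tau}.\tag{E3}$$

Given $Q$, choose at least $|Q|/(1+\Delta^2)$ sites of its support with pairwise distances at least 3. For each chosen site $j$, consider the second-stage gates sitting within distance 1 of $j$. Only these gates can change the letter at $j$. Define an event as follows.

- If $Q_j\in\{X,Y\}$, none of these gates is active.
- If $Q_j=Z$, exactly one of them is active, and it is a bare $X_j$ gate.

Either event leaves a non-diagonal letter at $j$. There are at least $1/(2\beta)$ bare $X_j$ gates in the second stage, and $\alpha\ge e^{-2\beta}$. So the event has probability at least $\frac12\alpha^{2(\Delta+1)L_2}\ge\frac12e^{-12(\Delta+1)}$. The events for different chosen sites are independent. Thus, for every $u>0$,

$$\Pr[\mathcal D]\ \le\ e^{-cu}+\sum_{|Q|\le u}p(Q).\tag{E4}$$

### 3. General graphs

At most $(3eN/u)^u$ strings have weight at most $u\le N$. For $u=\delta\tau/\ln(eN/\tau)$, this number is at most $\exp[\delta\tau(2+\ln(3/\delta))]$. For a small constant $\delta$, Eq. (E3) then bounds the sum in Eq. (E4) by $Ke^{-c\tau}$. Eq. (E2) with $\rho=2N$ proves part (ii).

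### 4. Lattices

To remove the logarithm, we show that scattered strings are much less likely than Eq. (E3) suggests.

**Lemma 11.** *On a lattice, there is a constant $r_0$ with the following property. Let $r$ be an integer with $r_0\le r\le\tau/9$. Suppose that $\operatorname{supp}Q$ is partitioned into sets at mutual distances greater than $8r$, and that $g$ of these sets have at most $e^r$ sites. Then $p(Q)\le e^{-crg}$.*

*Proof.* Let $n=\lfloor r/(4K_0\beta)\rfloor\le n_1$. Let $\Phi$ be the random map obtained by running the last $n$ rounds of the first stage backward. It is the inverse of the forward map, so $p(Q)\le\max_{Q'}\Pr[\Phi Q=Q']$.

For the $i$th small set, let $Q_i$ be the restriction of $Q$ to that set. Let $A_i$ and $B_i$ be its neighborhoods of radii $2r$ and $4r$. The sets $B_i$ are disjoint. Let $\Omega_i$ be the event that no trail of length $r$ has all its sites in $B_i$. By Lemma 8(ii),

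$$\Pr[\Omega_i^c]\le e^r\nu(1+4r)^de^{-3r}.$$

On $\Omega_i$, Lemma 8(i) has two consequences.

- The walk from $Q_i$ stays in $A_i$. Otherwise, the first $r$ gates of an outgoing trail would lie in $B_i$. In particular, $\Phi Q_i$ depends only on the gates in $B_i$.
- The walk from the rest of $Q$ never enters $A_i$. Otherwise, the last $r$ gates of an incoming trail would lie in $B_i$.

Since $\Phi$ preserves products, the restriction of $\Phi Q$ to $A_i$ equals $\Phi Q_i$ on $\Omega_i$. The event $\Phi Q=Q'$ therefore implies each of the $g$ events

$$\Omega_i^c\cup\{\Phi Q_i=Q'|_{A_i}\}.$$

The $i$th event depends only on the gates in $B_i$, so these events are independent. By Lemma 10, each has probability at most $\Pr[\Omega_i^c]+e^{-c\beta n}+2^{1-N}$. This is at most $e^{-cr}$ when $r_0$ is large. ∎

Let $\mathcal B$ be the set of sites within distance $K\tau$ of $\operatorname{supp}P$. If $t\le N$, Eq. (A1) shows that the walk leaves $\mathcal B$ with probability at most $Ke^{-\tau}$. If $t>N$, the set $\mathcal B$ contains every site. In both cases $|\mathcal B|\le K\tau^d$. For the metric $\bar d=\min\{\operatorname{dist},\tau\}$, polynomial growth gives

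$$\sum_{v'\in\mathcal B}e^{-\sqrt{\bar d(v,v')}}\ \le\ \sum_{r\ge0}\nu(1+r)^de^{-\sqrt r}+|\mathcal B|e^{-\sqrt\tau}\ \le\ K.\tag{E5}$$

Take a string $Q$ of weight $w$, supported in $\mathcal B$, with $p(Q)=e^{-\Lambda}>0$. Let $\ell_1\ge\dots\ge\ell_{w-1}$ be the edge lengths of a minimum spanning tree of its support in the metric $\bar d$. Deleting the $i$ longest edges leaves $i+1$ sets at mutual distances at least $\ell_i$. Put $r=\lfloor\ell_i/9\rfloor$. There are two cases.

- If $r\ge r_0$ and $e^r\ge2w/i$, then at most $i/2$ of the sets have more than $e^r$ sites. Lemma 11 gives $\Lambda\ge cri$.
- Otherwise, $r\le r_0+\ln(2w/i)\le Kw/i$.

In both cases $\ell_i\le K(w+\Lambda)/i$. Summing over $i$,

$$\sum_i\sqrt{\ell_i}\ \le\ K\sqrt{w(w+\Lambda)}\ \le\ Kw+\Lambda/2 .$$

Consequently,

$$p(Q)^{1/2}\ \le\ e^{Kw}\prod_ie^{-\sqrt{\ell_i}}.$$

We encode $Q$ by a rooted plane tree on $w$ vertices, a placement of these vertices in $\mathcal B$, and a letter for each vertex. There are at most $4^w$ trees and $3^w$ choices of letters. Summing over the placements from the leaves inward, using Eq. (E5), gives

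$$\sum_{|Q|=w,\ \operatorname{supp}Q\subseteq\mathcal B}p(Q)^{1/2}\ \le\ |\mathcal B|\,K^w .$$

We bound the remaining factor $p(Q)^{1/2}$ by Eq. (E3). For a small constant $\delta$,

$$\sum_{|Q|\le\delta\tau}p(Q)\ \le\ Ke^{-\tau}+K\tau^dK^{\delta\tau}e^{-c\tau}\ \le\ Ke^{-c\tau}.$$

Eq. (E4) with $u=\delta\tau$ now gives $\Pr[\mathcal D]\le Ke^{-c\tau}$. In Eq. (E2), the factor $\rho^2=K(1+\tau)^{2d}$ is absorbed by the exponential. This proves part (i). ∎
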